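# Connected graphs and top-heavy tournaments: a short proof of the Monteil–Nurligareev expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monteil and Nurligareev showed that the coefficients in the asymptotic expansion of the probability that a random graph is connected count irreducible tournaments. We give a short, self-contained proof. Connected graphs are as numerous as tournaments whose first component is their largest, with ties broken by labels. The whole expansion follows from this by one union bound, with an explicit error term. We also prove the companion expansion for irreducible tournaments.

## 1. Introduction

### The theorem

All graphs and tournaments are labeled. A tournament is *irreducible* if every partition of its vertices into two nonempty parts has arcs in both directions between the parts. On the vertex set $[n]=\{1,\dots,n\}$, let

- $c_n$ be the number of connected graphs,
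- $i_n$ be the number of irreducible tournaments,
- $i_n^{(2)}$ be the number of tournaments with exactly two irreducible components.

Then $p_n=c_n/2^{\binom n2}$ is the probability that a uniform graph is connected, and $q_n=i_n/2^{\binom n2}$ is the probability that a uniform tournament is irreducible.

**Theorem 1.** *For all integers $r\ge1$ and $n\ge4r$,*
$$
\left|\,p_n-1+\sum_{k=1}^{r-1} i_k\binom nk\frac{2^{k(k+1)/2}}{2^{nk}}\right|\le 4\binom nr2^{-r(n-r)}.
$$

**Theorem 2.** *For all integers $r\ge1$ and $n\ge4r$,*
$$
\left|\,q_n-1+\sum_{k=1}^{r-1}\bigl(2i_k-i_k^{(2)}\bigr)\binom nk\frac{2^{k(k+1)/2}}{2^{nk}}\right|\le 8\binom nr2^{-r(n-r)}.
$$

For fixed $r$, both right-hand sides are $O(n^r/2^{nr})$. With that error term, these are the main theorem of Monteil and Nurligareev [6] and its companion.

### Previous proofs

The first correction terms are due to Gilbert [3] for graphs and to Moon and Moser [5] for tournaments. Wright [12, 13] gave recursive methods for computing any number of terms, without interpreting the coefficients. I know of two routes to the full statements.

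**Composition of divergent series.** The proof in [6] writes the generating functions of $c_n$ and $i_n$ as $\log G$ and $1-1/G$, where $G(z)=\sum_n 2^{\binom n2}z^n/n!$. It checks a convolution estimate and then applies Bender's theorem [1] on analytic functions of divergent series. The generalizations [7, 8, 9] also rest on Bender's theorem. Dovgal and Nurligareev [2] rederive both expansions from a transfer calculus of the same kind.

**Inclusion–exclusion.** In [7, §3], inclusion–exclusion over small components expresses each coefficient in Theorem 1 as a signed sum over integer partitions. A second inclusion–exclusion gives a recurrence that identifies this sum with $i_k$. This derivation is offered as motivation, and its truncation error is not estimated in detail. For Theorem 2, there is a direct argument using the first and last components in [8, §3.2].

### What is new

The main contribution is the proof of Theorem 1. The $k$th term of the sum is exactly the probability that the first component of a random tournament has $k$ vertices. We realize $p_n$ as the probability of an event *in that same tournament*, and compare the two events.

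The only estimate needed is a geometric bound on a binomial sum, which corresponds to checking the hypothesis of Bender's theorem in [6]. Bender's theorem itself disappears, as do the generating functions. In contrast to [7, §3], there is no signed sum to truncate and there are no coefficients to identify afterwards. The proof also gives an explicit error bound, valid uniformly for $r\le n/4$.

The bijection in the Lemma below is Foata's fundamental transformation (see [11, §1.3]), applied to the components of a tournament. A related identity is known: $c_n$ counts the tournaments in which vertex 1 is reachable from every vertex (Knuth's comment in [10]; see also [4]). That identity singles out the component containing a given vertex. Singling out the *largest* component is what makes the asymptotics immediate, and to my knowledge this has not been used before.

For Theorem 2, I follow the idea of [8, §3.2] and add only the explicit error bound.

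## 2. Proof of Theorem 1

### Components

We first recall the standard decomposition of a tournament, with its proof. Call a set $A$ of vertices *initial* if every arc between $A$ and its complement leaves $A$. A tournament on $V$ is irreducible exactly when its only initial sets are $\varnothing$ and $V$.

Any two initial sets $A,B$ are nested, since vertices $a\in A\setminus B$ and $b\in B\setminus A$ would satisfy both $a\to b$ and $b\to a$. So the initial sets form a chain
$$\varnothing=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_m=V.$$
The subtournaments on the sets $A_j\setminus A_{j-1}$ are the *components*. Arcs go from earlier components to later ones. Each component is irreducible, since otherwise the chain could be refined.

Conversely, take a list of irreducible tournaments on disjoint nonempty sets, and direct all remaining arcs from earlier members to later ones. Every prefix of the list is initial, and no initial set can split an irreducible member. So the list is the list of components of the resulting tournament. Thus *a tournament is the same thing as a list of irreducible tournaments whose vertex sets partition $V$.*

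### An exact identity

Compare components by their number of vertices, breaking ties by their largest label. Call a tournament *top-heavy* if its first component is its greatest in this order.

**Lemma.** *There are exactly $c_n$ top-heavy tournaments on $[n]$.*

*Proof.* Let $h_n$ be their number. By increasing relabeling, the number is the same on any set of $n$ integers.

Given any tournament on $[n]$, call a component a *record* if it is greater than all earlier components. Cut the list of components just before each record. The pieces are top-heavy tournaments, and their first components increase from left to right.

Conversely, take a partition of $[n]$ with a top-heavy tournament on each block. Concatenate their lists of components, in increasing order of first components. The records of the resulting list are exactly these first components, so the two operations are mutually inverse. Hence
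$$
\sum_{\pi}\prod_{B\in\pi}h_{|B|}=2^{\binom n2}=\sum_{\pi}\prod_{B\in\pi}c_{|B|},
$$
where $\pi$ runs over the set partitions of $[n]$. The second equality counts graphs by their connected components. The one-block partition contributes $h_n$ on the left and $c_n$ on the right, and all other terms involve only smaller indices. By induction, $h_n=c_n$. ∎

For example, the top-heavy tournaments on four vertices have component sizes $(4)$, $(3,1)$ or $(1,1,1,1)$. There are $24+8+6=38=c_4$ of them.

### The union bound

Let $n\ge4r$. Let $T$ be a uniform tournament on $[n]$, and let $K$ be the size of its first component. By the Lemma,
$$p_n=\mathbb P(T\text{ is top-heavy}).$$
A tournament with $K=k$ is specified by a $k$-set, an irreducible tournament on it, and an arbitrary tournament on its complement. Therefore
$$
\mathbb P(K=k)=i_k\binom nk\frac{2^{\binom{n-k}2}}{2^{\binom n2}}=i_k\binom nk\frac{2^{k(k+1)/2}}{2^{nk}}.\tag{1}
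$$
So the left-hand side of Theorem 1 equals
$$\bigl|\,\mathbb P(T\text{ is top-heavy})-\mathbb P(K\ge r)\,\bigr|.$$

If exactly one of these two events occurs, then $T$ has an initial set whose size lies in $[r,n/2]$:

- Suppose $K\ge r$ and $T$ is not top-heavy. Then another component has at least $K$ vertices, so $K\le n/2$. The first component gives the required set.
- Suppose $K<r$ and $T$ is top-heavy. Then every component has fewer than $r$ vertices. So the smallest initial set with at least $r$ vertices has fewer than $2r\le n/2$ vertices.

A given $k$-set is initial with probability $2^{-k(n-k)}$. Put $w_k=\binom nk2^{-k(n-k)}$. The union bound gives
$$
\bigl|\,p_n-\mathbb P(K\ge r)\,\bigr|\le\varepsilon,\qquad\text{where}\quad\varepsilon=\sum_{r\le k\le n/2}w_k .
$$
For $1\le k\le n/2-1$, set $d=n-2k-1\ge1$. Then
$$
\frac{w_{k+1}}{w_k}=\Bigl(1+\frac d{k+1}\Bigr)2^{-d}\le\Bigl(\frac32\Bigr)^d2^{-d}\le\frac34 .
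$$
Summing the geometric series gives
$$
\varepsilon\le4w_r,\tag{2}
$$
which proves Theorem 1. ∎

## 3. Proof of Theorem 2

Keep the notation above, and let $L$ be the size of the last component of $T$. Reversing all arcs shows that $L$ has the same distribution as $K$.

If $K+L=k\le n$, then the first and last components are distinct, and together they induce a tournament on $k$ vertices with exactly two components. The tournament lying between them is arbitrary. As in (1), it follows that
$$
\mathbb P(K+L=k)=i_k^{(2)}\binom nk\frac{2^{k(k+1)/2}}{2^{nk}}\qquad(1\le k\le n).\tag{3}
$$
Since $i_k$ and $i_k^{(2)}$ are at most $2^{\binom k2}$, the probabilities (1) and (3) are both at most $w_k$.

If $K<r$ or $L<r$, then $T$ is reducible. Every other reducible $T$ has $r\le\min(K,L)\le n/2$. Hence
$$
1-q_n=2\,\mathbb P(K<r)-\mathbb P(K<r,\ L<r)+\alpha,\qquad 0\le\alpha\le2\varepsilon .
$$
If $K+L<r$, then $K<r$ and $L<r$. Every other $T$ with $K<r$ and $L<r$ has $r\le K+L\le n/2$. Hence
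$$
\mathbb P(K<r,\ L<r)=\mathbb P(K+L<r)+\beta,\qquad 0\le\beta\le\varepsilon .
$$
Combining these two equations with (2), we get
$$
\bigl|\,q_n-1+2\,\mathbb P(K<r)-\mathbb P(K+L<r)\,\bigr|=|\alpha-\beta|\le2\varepsilon\le8w_r .
$$
By (1) and (3), this is Theorem 2. ∎

## 4. Two by-products

**An exact remainder.** Every tournament with $K>n/2$ is top-heavy. So the Lemma and (1) give, for every $n\ge1$,
$$
p_n=1-\sum_{1\le k\le n/2}i_k\binom nk\frac{2^{k(k+1)/2}}{2^{nk}}+R_n,
\qquad R_n=\mathbb P(T\text{ is top-heavy and }K\le n/2).
$$
On the last event, all component sizes $s_j$ are at most $n/2$. The ordered partition into components then fixes the directions of $\frac12\sum_j s_j(n-s_j)\ge n^2/4$ arcs. There are at most $n^n$ ordered partitions of $[n]$, so
$$0\le R_n\le n^n2^{-n^2/4}.$$

**Other labeled classes.** Let $\mathcal C$ and $\mathcal D$ be labeled classes with no objects of size zero, counted by $\gamma_n$ and $\delta_n$. Suppose that sets of $\mathcal C$-objects and lists of $\mathcal D$-objects have the same counting sequence $a_n$. The Lemma and the two cases in Section 2 apply unchanged to lists, with prefixes in place of initial sets. Among lists of size $n$, exactly $\binom nk\delta_ka_{n-k}$ have a first member of size $k$, and exactly $\binom nka_ka_{n-k}$ have a prefix of total size $k$. So for $n\ge4r$,
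$$
\left|\,\gamma_n-a_n+\sum_{k=1}^{r-1}\binom nk\delta_ka_{n-k}\right|\le\sum_{r\le k\le n/2}\binom nka_ka_{n-k}.
$$
This inequality needs no growth assumption. The growth hypothesis of [7, Theorem 4.1] makes its right-hand side $O\bigl(\binom nra_{n-r}\bigr)$, so that general expansion also follows without Bender's theorem.
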